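\documentclass[letterpaper,11pt]{article}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ssr}{\operatorname{ssr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sdp}{\Phi_{SDP}}

\title{Optimal Embeddings of Approximately Low Dimensional $\ell_2^2$ Spaces,\\ and Sparsest Cut Below $\sqrt r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

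\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a finite $\ell_2^2$ space in which some $r$-dimensional projection retains an $\eta$ fraction of the sum of the squared distances. Rabani and Venkat embedded such spaces into $\ell_1$ with average distortion $O_\eta(\sqrt r)$, for uniform demands. We give an explicit embedding with average distortion at most $\sqrt r/\eta$ for \emph{arbitrary} demands, where the previous bound was $r/\eta$. We also prove a lower bound of $\Omega(\sqrt{(1-\eta)r}/\eta)$ for uniform demands. The optimal distortion is therefore $\Theta(\sqrt r/\eta)$ whenever $\eta$ is bounded away from $1$.

For Uniform Sparsest Cut, the factor $\sqrt r$ can nevertheless be beaten. If the $r$-th smallest Laplacian eigenvalue satisfies $\lambda_r(G)/n\ge k\,\sdp/(1-\eps)$ for a positive integer $k$, we round the Goemans-Linial SDP within a factor $O_\eps(k\,r^{1/(2k)})$. For $k=\lceil\log r\rceil$ we obtain $O_\eps(\sqrt{\log r})$, which previously required an eigenvalue ratio of order $\log^{2.5}r$.
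\end{abstract}

\section{Introduction}

Many approximation algorithms for cut problems run in two stages. A convex relaxation places a metric on the vertices, and this metric is then mapped into $\ell_1$, where it decomposes into cuts. The approximation factor is the distortion of the map. We ask how small the distortion can be made when the metric is close to being low-dimensional.

The metrics in question are the $\ell_2^2$ spaces. These are the finite families of Euclidean vectors $X=\{x_1,\dots,x_n\}$, repetitions allowed, for which $d(i,j):=\norm{x_i-x_j}_2^2$ obeys the triangle inequality. Equivalently,
\begin{equation}\label{eq:angle}
\ip{x_i-x_j}{x_l-x_j}\ge0\qquad\forall\, i,j,l\in[n].
\end{equation}
They arise from the Sparsest Cut problem. Its input is a graph $G$ with costs $c_{ij}\ge0$, together with demands $D_{ij}\ge 0$, and its optimum is
\[
\Phi:=\min_{S\subseteq[n]}\frac{\sum_{i\in S,j\notin S}c_{ij}}{\sum_{i\in S,j\notin S}D_{ij}}.
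\]
The \emph{uniform} case is $D_{ij}\equiv1$. The Goemans-Linial relaxation is the semidefinite program
\[
\sdp:=\min\Big\{\sum_{i<j}c_{ij}d(i,j)\;:\;X\text{ is an $\ell_2^2$ space},\ \sum_{i<j}D_{ij}d(i,j)=1\Big\}.
\]
Arora, Rao and Vazirani~\cite{ARV} rounded it within $O(\sqrt{\log n})$ in the uniform case. For low-dimensional solutions there is a bound that does not involve $n$.

\begin{theorem}[Goemans, see~\cite{MM}]\label{thm:goemans}
Every $\ell_2^2$ space in $\R^r$ embeds into $\ell_2$, and so into $\ell_1$, with distortion $\sqrt r$.
\end{theorem}

When an instance has only $r$ eigenvalues below $\sdp/(1-\eta)$, its SDP solution need not lie in $\R^r$, but an $r$-dimensional projection retains an $\eta$ fraction of it~\cite{GS}. For such point sets, Deshpande, Harsha and Venkat~\cite{DHV} obtained average distortion $r/\eta$ for any demands, improving on~\cite{DV}. Rabani and Venkat~\cite{RV} used a chaining argument to reach $O_\eta(\sqrt r)$ for uniform demands.

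This leaves three questions. Does a $\sqrt r$ bound hold for general demands? Is it optimal? (The hypercube limits the method of~\cite{RV}, but it is itself an $\ell_1$ metric.) And does the exponent improve when the $r$-th eigenvalue exceeds the SDP value by a larger constant factor? We answer all three in the affirmative.

\subsection{Our Results}

We use the notion of approximate dimension from~\cite{RV}, with demands added.

\begin{definition}[Subspace rank]
For $\eta\in(0,1]$, let $\ssr_\eta(X,D)$ be the least rank of an orthogonal projector $\Pi$ with
\[
\sum_{i<j}D_{ij}\norm{\Pi x_i-\Pi x_j}_2^2\ \ge\ \eta\sum_{i<j}D_{ij}\norm{x_i-x_j}_2^2 .
\]
For uniform demands we write $\ssr_\eta(X)$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Let $r\ge1$ be an integer and $\eta\in(0,1]$.
\begin{enumerate}
\item[(a)] For every $\ell_2^2$ space $X$ and all demands $D$ with $\ssr_\eta(X,D)\le r$, there is a map $h:X\to\ell_1$ with
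\begin{align*}
\norm{h(x_i)-h(x_j)}_1&\le\norm{x_i-x_j}_2^2\qquad\forall\, i,j,\\
\sum_{i<j}D_{ij}\norm{h(x_i)-h(x_j)}_1&\ge\frac{\eta}{\sqrt r}\sum_{i<j}D_{ij}\norm{x_i-x_j}_2^2 .
\end{align*}
\item[(b)] There is an $\ell_2^2$ space $X$ with $\ssr_\eta(X)\le r$ on which every contraction into $\ell_1$ has average distortion at least $c_0\sqrt{(1-\eta)r}/\eta$ for uniform demands. Here $c_0>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

Part (a) contains the main theorem of~\cite{RV} and has no hidden constant. (A linear dependence on $1/\eta$ for uniform demands is asserted in a remark of~\cite{RV}, but is not tracked in the proof there.) Part (b) shows that the dependence on both parameters is optimal, up to an absolute constant, for all $\eta\le0.99$. It says nothing at $\eta=1$, so we do not decide whether Theorem~\ref{thm:goemans} is tight for the target $\ell_1$.

\begin{corollary}\label{cor:general}
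Let $\eps\in(0,1)$. If at most $r$ generalized eigenvalues of the cost and demand Laplacians lie below $\sdp/(1-\eps)$, then $\Phi\le(\sqrt r/\eps)\,\sdp$.
\end{corollary}

The previous bound under this hypothesis was $r/\eps$~\cite{DHV}. By part (b), a better exponent requires more information than the subspace rank. We find it in the tensor powers of the points.

\begin{definition}[Subspace rank of order $k$]\label{def:order}
Translate $X$ so that $\sum_ix_i=0$. For an integer $k\ge1$ put $y_i=x_i^{\otimes k}/\norm{x_i}_2^{k-1}$, with $y_i=0$ if $x_i=0$. Let $\ssr^{(k)}_\eta(X)$ be the least rank of an orthogonal projector $\Pi$ with $\sum_i\norm{\Pi y_i}_2^2\ge\eta\sum_i\norm{y_i}_2^2$. Note that $\ssr^{(1)}_\eta=\ssr_\eta$.
\end{definition}

\begin{theorem}\label{thm:order}
An $\ell_2^2$ space with $\ssr^{(k)}_\eta(X)\le r$ embeds into $\ell_1$ with average distortion
\[
O\Big(\min\big\{\eta^{-2}\,k\,r^{1/(2k)},\ \ \eta^{-16}\sqrt k\,r^{4/k}\big\}\Big)
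\]
for uniform demands. For every fixed $k$ and $\eta<1$, the exponent $1/(2k)$ is optimal.
\end{theorem}

\begin{corollary}\label{cor:uniform}
Consider uniform demands, and let $r\ge2$ and $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] If $\lambda_r(G)/n\ge k\,\sdp/(1-\eps)$ for an integer $k\ge1$, then $\Phi\le O(k\,r^{1/(2k)}/\eps^2)\,\sdp$.
\item[(b)] If $\lambda_r(G)/n\ge2\lceil\log r\rceil\,\sdp$, then $\Phi\le O(\sqrt{\log r})\,\sdp$.
\end{enumerate}
\end{corollary}

For example, $\lambda_r(G)/n\ge3\,\sdp$ gives $O(r^{1/4})$, and $\lambda_r(G)/n\ge11\,\sdp$ gives $O(r^{1/20})$. The guarantee of~\cite{RV} is $O(\sqrt r)$ in both cases. Oveis Gharan and Trevisan~\cite{OT} proved the conclusion of (b) under the stronger hypothesis $\lambda_r(G)/n\gtrsim\log^{2.5}r\cdot\sdp$. For fixed $\eps$, the cuts in both corollaries can be found, up to a constant factor, in randomized time polynomial in the size of the instance.

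\medskip\noindent\textbf{Proof Techniques.}
For Theorem~\ref{thm:main}(a) we use the linear contractions of~\cite{DHV}, which are indexed by distributions on pairs of points. What is new is the choice of distribution and its analysis.

Theorem~\ref{thm:main}(b) builds on OpenAI's recent integrality gap for Uniform Sparsest Cut~\cite{OAI}. The following ideas come from that work: rounded $\ell_1$ charts over a common cube $[-1,1]^m$; pairing auxiliary coordinates of small and large amplitude; restoring triangle inequalities by exponential kernels; and bounding contractions by smoothing and a Poincar\'e inequality. The distortion obtained there is $\Omega(\sqrt m/\log^{5/2}m)$. We remove all the logarithms by three changes. We use two charts given by Kashin subspaces, we extend distances off each subspace by McShane's formula, and we prove a product-form angle estimate that needs repair at only two scales. We also place a weighted $\ell_1$ metric on the cube, which lets us prescribe $r$ and $\eta$. We do not control the number of points, so the bound of~\cite{OAI} in terms of $n$ is not improved.

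For Theorem~\ref{thm:order}, low rank of order $k$ forces the $2k$-th moment of $\ip{x_i}{x_j}$ to be large. This step is in the spirit of the local-to-global correlation arguments of~\cite{AKK,BRS}, and normalized tensor powers appear in~\cite{AKK}. We then give two ways of turning a large moment into an embedding. The first samples sets of many sizes, as in Bourgain's embedding~\cite{Bou}. Neither uses chaining. Unlike the proof in~\cite{RV}, our upper bounds use the exact triangle inequalities.

\subsection{Other related work}

As a function of $n$, the integrality gap for general demands is $\Theta(\sqrt{\log n})$, by Naor and Young~\cite{NY} and Chang, Naor and Ren~\cite{CNR}. For uniform demands it lies between $\Omega(\sqrt{\log n}/(\log\log n)^3)$~\cite{OAI} and $O(\sqrt{\log n})$~\cite{ARV}. Guruswami and Sinop~\cite{GS} obtain a constant factor under an eigenvalue hypothesis like that of Corollary~\ref{cor:general}, using the Lasserre hierarchy and time exponential in $r$. Kwok et al.~\cite{KLL} show that spectral partitioning is an $O(r/\sqrt{\lambda_r})$ approximation on regular graphs, and~\cite{RV} gives $O(\sqrt r+1/\sqrt{\lambda_r})$. Corollary~\ref{cor:regular} improves these approximation factors.

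\section{Notation}

The letter $C$ denotes an absolute constant that may change between occurrences. We write $\norm{\cdot}_F$ for the Frobenius norm and $A^+$ for the pseudoinverse. Expectations over $i,j\in[n]$ are uniform and independent.

\medskip\noindent\textbf{Graphs and Laplacians.}
The cost Laplacian is defined by $z^TL_cz=\sum_{i<j}c_{ij}(z_i-z_j)^2$, and $L_D$ likewise. The eigenvalues of $L_c$ are $\lambda_1(G)\le\dots\le\lambda_n(G)$. If all degrees equal $1$, these are the normalized eigenvalues. The number of \emph{generalized eigenvalues below $\lambda$} is the number of negative eigenvalues of $L_c-\lambda L_D$. We assume $\sdp>0$, since otherwise $\Phi=0$.

\medskip\noindent\textbf{Embeddings and cuts.}
A map $h$ from $X$ to a normed space is a \emph{contraction} if $\norm{h(x_i)-h(x_j)}\le d(i,j)$ for all $i,j$. Its \emph{average distortion} is $\sum D_{ij}d(i,j)\big/\sum D_{ij}\norm{h(x_i)-h(x_j)}$, and its \emph{spread} is $\E_{i,j}\norm{h(x_i)-h(x_j)}$. Given a contraction of an optimal SDP solution into $\ell_1$ with average distortion $\alpha$, thresholding some coordinate gives a cut of sparsity at most $\alpha\sdp$. Finite subsets of $\ell_2$ embed isometrically into $\ell_1$, and a random projection does this efficiently up to a constant factor. See~\cite{LLR} for these facts. As $X$ is finite, all targets may be taken finite-dimensional.

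\section{Proof of Main Theorem}

\subsection{Proof Outline}

The upper bound starts from the fact that difference vectors define Lipschitz functionals.

\begin{lemma}[\cite{DV}]\label{lem:dv}
In an $\ell_2^2$ space, $|\ip{x_i-x_j}{x_k-x_l}|\le d(i,j)$ for all $i,j,k,l$.
\end{lemma}
\begin{proof}
Twice the inner product equals $(d(i,l)-d(j,l))+(d(j,k)-d(i,k))$.
\end{proof}

Section~\ref{sec:upper} combines these functionals into one Euclidean map.

For the lower bound, we embed $\ell_2^m$ into $\ell_1^{2m}$ in two ways and take a fine grid near each image. Section~\ref{sec:construct} builds an $\ell_2^2$ metric on the union of the grids. Neighbouring grid points are at roughly their $\ell_1$ distance, and points of the two grids that represent the same vector are close. At large scales the metric is a weighted $\ell_1$ metric on $[-1,1]^m$. Section~\ref{sec:analyse} shows that a map into $\ell_1$ that is Lipschitz on both grids must have small derivative.

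\subsection{The upper bound}\label{sec:upper}

For a pair $e=\{i<j\}$ let $v_e=x_i-x_j$, and let $\Sigma=\sum_eD_ev_ev_e^T$. Then $\tr\Sigma=\sum_{i<j}D_{ij}d(i,j)$, which we may assume is positive.

\begin{proposition}\label{prop:frob}
Every $\ell_2^2$ space has a linear contraction into $\ell_2$ with average distortion at most $\tr\Sigma/\norm{\Sigma}_F$.
\end{proposition}
\begin{proof}
Let $e,f$ range over the pairs with positive demand and nonzero difference vector. Put
\[
K_{ef}=\ip{v_e}{v_f}^2,\qquad g_e=\sum_fD_fK_{ef}>0 .
\]
Since $\sum_eD_eg_e=\norm\Sigma_F^2$, the numbers $p_f=D_fg_f/\norm\Sigma_F^2$ sum to $1$. By Lemma~\ref{lem:dv}, the map $h(x)=(\sqrt{p_f}\,\ip{x}{v_f})_f$ is a contraction of all of $X$ into $\ell_2$. The Cauchy-Schwarz inequality gives
\[
\norm\Sigma_F\,\norm{h(v_e)}_2=\Big(\sum_fD_fK_{ef}\,g_f\Big)^{1/2}\ge\sum_fD_fK_{ef}\sqrt{g_f/g_e}.
\]
Multiply by $D_e$, sum over $e$, and use the symmetry of $K$:
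\[
\norm\Sigma_F\sum_eD_e\norm{h(v_e)}_2\ge\sum_{e,f}D_eD_fK_{ef}\,\frac{\sqrt{g_f/g_e}+\sqrt{g_e/g_f}}2\ge\sum_{e,f}D_eD_fK_{ef}=\norm\Sigma_F^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We have $\eta\tr\Sigma\le\tr(\Pi\Sigma)\le\sqrt r\,\norm\Sigma_F$. Apply Proposition~\ref{prop:frob} and pass isometrically to $\ell_1$.
\end{proof}

\subsection{The lower bound: construction}\label{sec:construct}

\begin{lemma}[Two charts]\label{lem:charts}
For all large $m$ and $N=2m$, there are $A_1,A_2\in\R^{N\times m}$ with no zero row such that:
\begin{enumerate}
\item[(a)] $\norm\theta_2\le\norm{A_s\theta}_1\le C\norm\theta_2$ for all $\theta\in\R^m$ and $s=1,2$;
\item[(b)] if $p=A_1^Ta=A_2^Tb$, then $\norm p_2\le\frac CN(\norm a_1+\norm b_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Kashin's theorem (\cite{Kas}, see~\cite[Chapter~6]{PisBook}) gives a constant $c>0$ with the following property. With probability tending to $1$ as $t\to\infty$, all vectors $z$ in a uniformly random subspace of $\R^t$ of dimension at most $3t/4$ satisfy $\norm z_1\ge c\sqrt t\norm z_2$.

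Let $G_1,G_2$ be independent standard Gaussian $N\times m$ matrices. Apply the theorem to their ranges, and to the $3m$-dimensional subspace $\{(a,b):G_1^Ta=G_2^Tb\}$ of $\R^{4m}$. With probability tending to $1$, the singular values of both matrices also lie in $[\sqrt m/4,3\sqrt m]$~\cite[Theorem~II.13]{DS}. Then $A_s=4G_s/(cm)$ satisfies (a). In (b),
\[
\norm p_2\le\frac{12}{c\sqrt m}\norm a_2\le\frac{12}{c\sqrt m}\cdot\frac{\norm a_1+\norm b_1}{2c\sqrt m}.\qedhere
\]
\end{proof}

Fix such matrices, positive weights $w_1,\dots,w_m$ with $\norm w_2\le1$, and an integer $\ell\ge1$. We will choose three further parameters $1>\delta>\tau>\gamma>0$, in this order, each sufficiently small in terms of everything before it. Let $Q=[-1,1]^m$. For $a,b\in[0,\infty]$ write
\[
\mu_t(a,b):=\min(a,t)\min(b,t)/t .
\]

\noindent\textbf{The large-scale geometry.}
For each $i\in[m]$, divide $[-1,1]$ into equal intervals of length $\delta_i\in[\delta w_i/2,\delta w_i]$, their number being a multiple of $\ell$. Define a map $\Psi$ on $\R^m$, with one coordinate for each $i$ and each of its intervals $I$, and a function $\rho$:
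\[
\Psi_{i,I}(\theta)=\sqrt{w_i/\delta_i}\;\big|I\cap(-\infty,\theta_i]\big|,\qquad\rho(\theta,\theta')=\norm{\Psi(\theta)-\Psi(\theta')}_2^2 .
\]

\begin{lemma}\label{lem:psi}
The following hold.
\begin{enumerate}
\item[(a)] $\big|\rho(\theta,\theta')-\sum_iw_i|\theta_i-\theta_i'|\big|\le\delta$ for $\theta,\theta'\in Q$.
\item[(b)] $\rho$ is $2$-Lipschitz in each argument for the Euclidean norm.
\item[(c)] $\ip{\Psi(\theta')-\Psi(\theta)}{\Psi(\theta'')-\Psi(\theta)}\ge-2\mu_\delta(\norm{\theta'-\theta}_2,\norm{\theta''-\theta}_2)$ for all $\theta,\theta',\theta''\in\R^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An interval that meets the segment between $\theta_i$ and $\theta_i'$ in length $t$ contributes $w_it^2/\delta_i$ to $\rho$. For each $i$, this differs from $w_it$ on at most two intervals, and by at most $w_i\delta_i/4\le\delta w_i^2/4$ on each.

(b) Locally at most one coordinate of $\Psi$ varies with $\theta_i$, away from the endpoints. Hence $|\partial\rho/\partial\theta_i|\le2\sqrt{w_i\delta_i}\sqrt{w_i/\delta_i}=2w_i$ almost everywhere.

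(c) A coordinate contributes negatively only if its value at $\theta$ is neither its minimum nor its maximum. For each $i$ this happens for at most one $I$, and the contribution is then at least
\[
-\tfrac2\delta\,\min(|\theta_i'-\theta_i|,\delta w_i)\,\min(|\theta_i''-\theta_i|,\delta w_i).
\]
Sum over $i$, and use Cauchy-Schwarz and $\norm w_2\le1$.
\end{proof}

Let $\Gamma\subset Q$ be the product grid formed by the endpoints of the intervals. Let $M(\theta)\in\R^\Gamma$ be the vector of multilinear interpolation weights of the point of $Q$ nearest to $\theta$. It is a probability vector that depends on $\theta$ in a Lipschitz way. Since $\Psi$ is affine on each cell of $\Gamma$, and is unchanged on passing to the nearest point of $Q$,
\begin{equation}\label{eq:interp}
\Psi(\theta)=\sum_{\alpha\in\Gamma}M_\alpha(\theta)\Psi(\alpha).
\end{equation}

\noindent\textbf{Extending to the charts.}
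Consider points $v=(s,z)\in\{1,2\}\times\R^N$, and call $s$ the chart of $v$. Let $|u-v|$ be the $\ell_1$ distance if $u,v$ lie in the same chart, and $\infty$ otherwise. Put
\[
\theta_v=A_s^+z,\qquad\bar v=(s,A_s\theta_v),\qquad T=\{v:|v-\bar v|\le\tau\}.
\]
For $\alpha\in\Gamma$, take the McShane extension
\[
e_\alpha(s,z)=\inf_{\theta\in\R^m}\big(\rho(\theta,\alpha)+2\norm{z-A_s\theta}_1\big).
\]
It is $2$-Lipschitz for $|\cdot|$. Lemmas~\ref{lem:charts}(a) and~\ref{lem:psi}(b) give $e_\alpha(\bar v)=\rho(\theta_v,\alpha)$. Let $q(v)=e(v)-e(\bar v)\in\R^\Gamma$, so that $\norm{q(v)}_\infty\le2\tau$ on $T$. Define
\[
P(v)=\Big(\Psi(\theta_v),\ \ \tau^{1/4}M(\theta_v)-\tfrac12\tau^{-1/4}q(v)\Big).
\]

\begin{lemma}[Angle estimate]\label{lem:angles}
Let $\tau$ be small enough. For $u,u',v\in T$, with $a=|u-v|$ and $b=|u'-v|$,
\[
\ip{P(u)-P(v)}{P(u')-P(v)}\ge-20\big(\mu_\tau(a,b)+\mu_\delta(a,b)\big).
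\]
Moreover, $\norm{P(u)-P(v)}_2^2\le a$ if $a\le\tau$.
\end{lemma}
\begin{proof}
By symmetry assume $a\le b$. Write $\partial$ for the increment of a quantity from $v$ to $u$, and $\partial'$ for its increment from $v$ to $u'$. The inner product equals
\begin{equation}\label{eq:five}
\ip{\partial\Psi}{\partial'\Psi}-\tfrac12\ip{\partial q}{\partial'M}-\tfrac12\ip{\partial M}{\partial'q}+\sqrt\tau\ip{\partial M}{\partial'M}+\tfrac1{4\sqrt\tau}\ip{\partial q}{\partial'q}.
\end{equation}
The maps $\Psi,M,q$ are Lipschitz and do not depend on $\tau$, and the first two are bounded. So there is a number $B$, \emph{independent of $\tau$}, with
\[
\norm{\partial\Psi}_2,\ \norm{\partial M}_2\le B\min(a,1),\qquad\norm{\partial q}_2\le B\min(a,\tau).
\]
We also have $\norm{\partial M}_1\le2$ and $\norm{\partial q}_\infty\le4\tau$. The same bounds hold for $\partial'$, with $b$ in place of $a$.

\smallskip\noindent\emph{Case 1: $b\le\tau$.} The absolute value of~\eqref{eq:five} is at most $5B^2ab/\sqrt\tau\le ab/\tau=\mu_\tau(a,b)$. Taking $u'=u$ also proves the last assertion of the lemma.

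\smallskip\noindent\emph{Case 2: $a\le\tau<b$.} Here $\mu_\tau(a,b)=a$. For every $\alpha\in\Gamma$,
\[
e_\alpha(\bar u)-e_\alpha(\bar v)=\norm{\Psi(\theta_u)}_2^2-\norm{\Psi(\theta_v)}_2^2-2\ip{\partial\Psi}{\Psi(\alpha)}.
\]
The entries of $\partial'M$ sum to zero, so~\eqref{eq:interp} gives $\ip{\partial\Psi}{\partial'\Psi}=-\frac12\ip{e(\bar u)-e(\bar v)}{\partial'M}$. The first two terms of~\eqref{eq:five} therefore add up to $-\frac12\ip{e(u)-e(v)}{\partial'M}$. This has absolute value at most $2a$, because $\norm{e(u)-e(v)}_\infty\le2a$. The other three terms have total absolute value at most $3B^2\sqrt\tau\,a\le a$.

\smallskip\noindent\emph{Case 3: $a>\tau$.} Here $\mu_\tau(a,b)=\tau$. Lemma~\ref{lem:charts}(a) gives $\norm{\theta_u-\theta_v}_2\le|\bar u-\bar v|\le3a$, and likewise $\norm{\theta_{u'}-\theta_v}_2\le3b$. By Lemma~\ref{lem:psi}(c), the first term is at least $-18\mu_\delta(a,b)$. In absolute value, the second and third terms are at most $4\tau$ each, the fourth is at most $\sqrt\tau B^2\mu_\delta(a,b)/\delta\le\mu_\delta(a,b)$, and the fifth is at most $B^2\tau^{3/2}\le\tau$.
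\end{proof}

\noindent\textbf{The point set.}
Say that $v=(s,z)$ \emph{represents} $\theta\in[-2,2]^m$ if $z$ is a corner of a closed cell of the grid $\gamma\mathbb Z^N$ that contains $A_s\theta$. Let $V$ be the finite set of all representatives. Take $\gamma$ so small that $V\subset T$, and that $\norm{\theta_v-\theta}_2\le\delta$ whenever $v$ represents $\theta$.

For $t>0$, the matrix $(e^{-|u-v|/t})_{u,v\in V}$ is positive semidefinite. Indeed, it is block diagonal, and $e^{-\norm z_1/t}$ is the characteristic function of a product of Cauchy distributions. Choose vectors $R_t(v)$ with $\ip{R_t(u)}{R_t(v)}=te^{-|u-v|/t}$, and set
\[
x_v=\big(P(v),\ 9R_\tau(v),\ 9R_\delta(v)\big),\qquad d(u,v)=\norm{x_u-x_v}_2^2 .
\]

\begin{lemma}\label{lem:metric}
The vectors $\{x_v\}_{v\in V}$ form an $\ell_2^2$ space. Furthermore:
\begin{enumerate}
\item[(a)] $d(u,v)\le C|u-v|$ if $|u-v|\le\tau$;
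\item[(b)] $|d(u,v)-\rho(\theta,\theta')|\le C\delta$ if $u$ represents $\theta$ and $v$ represents $\theta'$, in any charts.
\end{enumerate}
\end{lemma}
\begin{proof}
With $a,b$ as in Lemma~\ref{lem:angles} we have $|u-u'|\le a+b$, so
\[
\ip{R_t(u)-R_t(v)}{R_t(u')-R_t(v)}\ge t(1-e^{-a/t})(1-e^{-b/t})\ge\tfrac14\mu_t(a,b).
\]
Since $81/4\ge20$, Lemma~\ref{lem:angles} yields~\eqref{eq:angle}.

Next, $\norm{R_t(u)-R_t(v)}_2^2\le2\min(t,|u-v|)$. Together with the last assertion of Lemma~\ref{lem:angles}, this gives (a). The second block of $P(v)$ tends to $0$ uniformly on $T$ as $\tau\to0$. Hence $|d(u,v)-\rho(\theta_u,\theta_v)|\le C\delta$, and (b) follows from Lemma~\ref{lem:psi}(b).
\end{proof}

\subsection{The lower bound: analysis}\label{sec:analyse}

Let $v(\theta)=(1,\gamma\lfloor A_1\theta/\gamma\rfloor)$, which represents $\theta$. In expectations, $\theta$ and $\theta'$ are independent and uniform in $Q$. We need the inequality
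\begin{equation}\label{eq:poincare}
\E|f(\theta)-f(\theta')|\le\E\norm{\nabla f(\theta)}_2\qquad\text{for smooth }f:Q\to\R .
\end{equation}
For independent standard Gaussian vectors, the Maurey-Pisier inequality~\cite{Pis} states this with a factor $\sqrt{\pi/2}$ on the right. The uniform measure on $Q$ is the image of the Gaussian measure under a smooth $\sqrt{2/\pi}$-Lipschitz map, which gives~\eqref{eq:poincare}.

\begin{lemma}\label{lem:collapse}
If $\delta$ is small enough, every contraction $h:(V,d)\to\ell_1$ satisfies
\[
\E\norm{h(v(\theta))-h(v(\theta'))}_1\le C .
\]
\end{lemma}
\begin{proof}
Extend $h(s,\cdot)$ multilinearly to the grid cells that meet $A_s[-2,2]^m$, and call the extension $h_s$. Put $F_s(\theta)=h_s(A_s\theta)$. This map is continuous and piecewise polynomial on $[-2,2]^m$. Its value at $\theta$ is an average of values of $h$ at representatives of $\theta$. By Lemma~\ref{lem:metric}(b),
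\begin{equation}\label{eq:close}
\norm{F_s(\theta)-h(v(\theta))}_1\le C\delta\qquad(s=1,2).
\end{equation}
Inside a cell, each of the $N$ partial derivatives of $h_s$ is an average of difference quotients along grid edges. By Lemma~\ref{lem:metric}(a), it has $\ell_1$ norm at most $C$. Since $A_s$ has no zero row, $A_s\theta$ is interior to a cell for almost every $\theta$. The chain rule now has two consequences. First, by Lemma~\ref{lem:charts}(a), $F_s$ is $C$-Lipschitz from $\ell_2$ to $\ell_1$. Second, its coordinates $F_{s,j}$ satisfy, almost everywhere,
\begin{equation}\label{eq:grad}
\nabla F_{s,j}=A_s^Ta_{s,j},\qquad\sum_j\norm{a_{s,j}}_1\le CN,
\end{equation}
where $a_{s,j}(\theta)=\nabla h_{s,j}(A_s\theta)$.

Fix a smooth probability density $\chi$ supported in the open Euclidean unit ball of $\R^m$, and denote convolution with $\chi$ by a tilde. On $Q$ we have $\norm{\tilde F_1-F_1}_1\le C$, and~\eqref{eq:grad} holds for $\tilde F_{s,j}$ and $\tilde a_{s,j}$. Let
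\[
\xi_j=\nabla\tilde F_{1,j}-\nabla\tilde F_{2,j}=(F_{1,j}-F_{2,j})*\nabla\chi .
\]
By~\eqref{eq:close}, $\sum_j\norm{\xi_j}_2\le C\delta\int\norm{\nabla\chi}_2$. So $\sum_j\norm{(A_2^+)^T\xi_j}_1\le N$ once $\delta$ is small in terms of $\chi$ and $A_2$. Now
\[
\nabla\tilde F_{1,j}=A_1^T\tilde a_{1,j}=A_2^T\big(\tilde a_{2,j}+(A_2^+)^T\xi_j\big).
\]
Lemma~\ref{lem:charts}(b) gives $\sum_j\norm{\nabla\tilde F_{1,j}}_2\le C$ throughout $Q$. Summing~\eqref{eq:poincare} over $j$, we get $\E\norm{\tilde F_1(\theta)-\tilde F_1(\theta')}_1\le C$. Finally, $\tilde F_1(\theta)$ is within distance $C$ of $h(v(\theta))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We may assume $\eta<1$. Take $\ell=1$ if $\eta<1/2$, and $\ell=\lceil1/(1-\eta)\rceil$ otherwise. Then
\[
\kappa:=1-\frac1\ell+\frac1{2\ell^2}\qquad\text{satisfies}\qquad\kappa>\eta\quad\text{and}\quad\kappa\ge\frac12 .
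\]
If $r<\ell$, then $\sqrt{(1-\eta)r}/\eta\le2$ and there is nothing to prove. Otherwise let $r'=\lfloor r/\ell\rfloor\ge(1-\eta)r/4$, and put
\[
W_0=\sqrt{r'/2},\qquad W=\tfrac12(1+\kappa/\eta)\,W_0 .
\]
Thus $W_0<W<\kappa W_0/\eta$ and $W\ge W_0/(4\eta)$. Set $w_i=1/\sqrt{2r'}$ for $i\le r'$, and $w_i=(W-W_0)/(m-r')$ for $i>r'$. Choose $m$ so large that $\norm w_2\le1$ and Lemma~\ref{lem:charts} applies, and carry out the construction. By Lemmas~\ref{lem:psi}(a) and~\ref{lem:metric}(b),
\begin{equation}\label{eq:total}
\E\,d(v(\theta),v(\theta'))\to\tfrac23W\qquad\text{as }\delta\to0 .
\end{equation}

We next define the projector. Divide $[-1,1]$ into $\ell$ equal blocks. For each $i\le r'$ and each block $J$, take the unit vector with equal positive entries on the coordinates $\Psi_{i,I}$, $I\subseteq J$, and zeros elsewhere. These $r'\ell\le r$ vectors are orthonormal. Let $\Pi$ project onto their span. The vector indexed by $(i,J)$ has inner product
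\[
\sqrt{w_i\ell/2}\;\big|J\cap(-\infty,(\theta_v)_i]\big|
\]
with $x_v$. As a function of $\theta_v$, this is Lipschitz and does not depend on $\delta$. Two numbers $s,t\in[-1,1]$ both lie between $\theta_i$ and $\theta_i'$ with probability $(1-st-|s-t|)/2$. Therefore, as $\delta\to0$,
\begin{align*}
\E\norm{\Pi x_{v(\theta)}-\Pi x_{v(\theta')}}_2^2&\to W_0\cdot\frac\ell2\sum_J\iint_{J\times J}\frac{1-st-|s-t|}2\,ds\,dt\\
&=W_0\Big(1-\frac{1-\ell^{-2}}3-\frac2{3\ell}\Big)=\frac23\kappa W_0>\eta\cdot\frac23W .
\end{align*}
Fix $\delta$ so small that $\Pi$ retains strictly more than an $\eta$ fraction of the mean in~\eqref{eq:total}, this mean exceeds $W/2$, and Lemma~\ref{lem:collapse} applies.

To make the demands uniform, let $X$ contain $1+\lfloor n_0\Pr[v(\theta)=v]\rfloor$ copies of each $x_v$, $v\in V$. A contraction of $X$ agrees on copies, so it is a contraction of all of $V$. As $n_0\to\infty$, the uniform distribution on $X$ converges in total variation to the law of $x_{v(\theta)}$. All the quantities being averaged are bounded by the diameter of $(V,d)$. So for large $n_0$ we have $\ssr_\eta(X)\le r$, the mean distance is at least $W/2$, and every contraction into $\ell_1$ has spread at most $C$. The average distortion is at least $W/(2C)\ge c_0\sqrt{(1-\eta)r}/\eta$.
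\end{proof}

\begin{remark}
The upper bound of~\cite{DHV} is the stable rank $\tr\Sigma/\norm\Sigma_{\rm op}$, and that paper asks whether its square root suffices. It does not. For $r=1$ and $\eta\le1/2$, our example has stable rank at most $1/\eta$ and distortion $\Omega(1/\eta)$.
\end{remark}

\section{Subspace Rank of Higher Order}

\subsection{Proof of Theorem~\ref{thm:order}}

Normalize so that $\E_ix_i=0$ and $\E_i\norm{x_i}_2^2=1$. The mean distance is then $2$. The maps
\begin{equation}\label{eq:basic}
i\mapsto\norm{x_i}_2^2=\E_l\,d(i,l)-1,\qquad i\mapsto\ip{x_i}{x_j}=\E_l\ip{x_i}{x_j-x_l}\quad(j\in[n])
\end{equation}
are contractions, by the triangle inequality and Lemma~\ref{lem:dv}. Let $\Delta$ be the supremum of the spread over all contractions into $\ell_1$. We must bound $2/\Delta$. Applying Jensen's inequality to~\eqref{eq:basic} gives
\begin{equation}\label{eq:conc}
\E_i\big|\norm{x_i}_2^2-1\big|\le\Delta,\qquad\E_i|\ip{x_i}{x_j}|\le\Delta\quad\forall j .
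\end{equation}
Define
\[
U=\{i:\tfrac12\le\norm{x_i}_2^2\le2\},\qquad\sigma(x)=\big(\E_j\one_U(j)\ip x{x_j}^{2k}\big)^{1/(2k)},\qquad\beta=\E_i\one_U(i)\sigma(x_i).
\]
We bound $\beta$ from below using the rank, and from above in two ways using $\Delta$.

\begin{lemma}[Large moment]\label{lem:moment}
If $\ssr_\eta^{(k)}(X)\le r$ and $\Delta\le\eta/8$, then $\beta\ge\eta^2r^{-1/(2k)}/16$.
\end{lemma}
\begin{proof}
Outside $U$ we have $\norm{x_i}_2^2\le2|\norm{x_i}_2^2-1|$. By~\eqref{eq:conc}, these points contribute at most $\eta/4$ to $\E_i\norm{x_i}_2^2$. Let $U'=\{i\in U:\sigma(x_i)\le8\beta/\eta\}$. By Markov's inequality $|U\setminus U'|\le\eta n/8$, so $U\setminus U'$ also contributes at most $\eta/4$.

Let $y_i$ and $\Pi$ be as in Definition~\ref{def:order}. Since $\norm{y_i}_2=\norm{x_i}_2$, the matrix $S=\E_i\one_{U'}(i)\,y_iy_i^T$ has $\tr(\Pi S)\ge\eta/2$. Hence
\[
\frac{\eta^2}{4r}\le\norm S_F^2=\E_{i,j}\one_{U'}(i)\one_{U'}(j)\frac{\ip{x_i}{x_j}^{2k}}{(\norm{x_i}_2\norm{x_j}_2)^{2k-2}}\le2^{2k-2}\Big(\frac{8\beta}\eta\Big)^{2k}.
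\]
Thus $16\beta/\eta\ge(\eta^2/r)^{1/(2k)}\ge\eta\,r^{-1/(2k)}$.
\end{proof}

\begin{lemma}[Sampling]\label{lem:sample}
$\beta\le96k\Delta$.
\end{lemma}
\begin{proof}
For $1\le t\le n$, sample $j_1,\dots,j_t\in[n]$ independently and uniformly. For $s\in[t]$ put
\[
a_s(i)=|\ip{x_i}{x_{j_s}}|,\qquad f_s(i)=\max_{s'}a_{s'}(i)-\max_{s'\ne s}a_{s'}(i),
\]
where an empty maximum is $0$. The functions $f_s$ are nonnegative, $2$-Lipschitz and disjointly supported. If $f_s(i)>0$ and $f_{s'}(i')>0$ with $s\ne s'$, then
\[
f_s(i)+f_{s'}(i')\le a_s(i)-a_{s'}(i)+a_{s'}(i')-a_s(i')\le2d(i,i').
\]
It follows that $\frac12(f_1,\dots,f_t)$ is a contraction into $\ell_1$.

If $f_s$ vanishes on at least half of the points, then $\E_if_s(i)\le\E_{i,i'}|f_s(i)-f_s(i')|$. These indices contribute at most $2\Delta$ to $\sum_s\E_if_s(i)$. At most one index remains, and for it $\E_if_s(i)\le\E_ia_s(i)\le\Delta$ by~\eqref{eq:conc}. So $\sum_s\E_if_s(i)\le3\Delta$.

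Let $m_t(i)$ be the expectation of $\max_sa_s(i)$ over the sample, with $m_0=0$. Each $f_s(i)$ has expectation $m_t(i)-m_{t-1}(i)$. Hence $\E_i[m_t(i)-m_{t-1}(i)]\le3\Delta/t$, and
\begin{equation}\label{eq:harmonic}
\E_im_t(i)\le3\Delta(1+\ln t).
\end{equation}

Fix $i$. For $u\in(0,1]$, let $Z(u)$ be the $\lceil un\rceil$-th largest of the numbers $|\ip{x_i}{x_j}|$, $j\in[n]$. A sample of size $t$ contains a value at least $Z(1/t)$ with probability at least $1/2$, so $Z(1/t)\le2m_t(i)$. Let $t_l=\min(2^{2kl},n)$. On the interval $(2^{-2kl},2^{-2k(l-1)}]$ we have $Z\le Z(1/t_l)$. The triangle inequality in $L_{2k}(0,1]$ now gives
\[
\sigma(x_i)\le\norm Z_{L_{2k}}\le\sum_{l\ge1}2^{2-l}\,m_{t_l}(i).
\]
By~\eqref{eq:harmonic}, $\beta\le\sum_{l\ge1}2^{2-l}\cdot12kl\Delta=96k\Delta$.
\end{proof}

\begin{lemma}[Gaussian perturbation]\label{lem:gauss}
$\beta^8\le C\sqrt k\,\Delta$.
\end{lemma}
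\begin{proof}
Assume $\beta>0$. Consider the symmetric compact convex set
\[
K=\big\{\E_j\one_U(j)a_jx_j\;:\;\E_j|a_j|^{2k/(2k-1)}\le1\big\}.
\]
By H\"older duality, $\max_{z\in K}\ip xz=\sigma(x)$. Every $z\in K$ has $\norm z_2\le\sqrt2$, and $i\mapsto\ip{x_i}z$ is a contraction by~\eqref{eq:basic}. For a standard Gaussian vector $g$, Jensen's inequality gives $\E\sigma(g)\le2\sqrt k$. Define
\[
H(x)=\max_{z\in K}\big(\ip xz-\tfrac12\norm z_2^2\big)\ge0 .
\]
The maximum is attained at the point $\pi(x)$ of $K$ nearest to $x$. We use the standard facts that $\nabla H=\pi$ and $\norm{\pi(x)-\pi(x')}_2^2\le\ip{x-x'}{\pi(x)-\pi(x')}$. Let $t=\beta^4/(128\sqrt k)$. Our embedding is
\[
F_g(i)=H(x_i+tg).
\]
For every $g$ it is a maximum of contractions, and so a contraction.

For $i\in U$ we have $\sigma(x_i)\le2$. Scaling a maximizer of $\ip{x_i}{\cdot}$ on $K$ by $\sigma(x_i)/2$ shows that $H(x_i)\ge\sigma(x_i)^2/4$. Therefore $\E_i\ip{x_i}{\pi(x_i)}\ge\E_iH(x_i)\ge\beta^2/4$. The vectors $z_i=\E_g\pi(x_i+tg)$ satisfy
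\[
\norm{z_i-\pi(x_i)}_2^2\le t\,\E_g\ip g{\pi(x_i+tg)-\pi(x_i)}\le t\,\E\sigma(g)\le\beta^4/64 .
\]
So $\E_i\ip{x_i}{z_i}\ge\beta^2/8$. The $x_i$ have mean zero and $\E_i\norm{x_i}_2^2=1$, so Cauchy-Schwarz gives
\begin{equation}\label{eq:zspread}
\E_{i,j}\norm{z_i-z_j}_2^2=2\,\E_i\norm{z_i-\E_jz_j}_2^2\ge\beta^4/32 .
\end{equation}

Fix $i,j$ with $z_i\ne z_j$, and let $\omega$ be the unit vector along $z_i-z_j$. Let $Y(g)$ be $F_g(i)-F_g(j)$ minus its mean. Then $\E\nabla Y=t(z_i-z_j)$ and $\norm{\nabla Y}_2\le3t$. The Gaussian Poincar\'e inequality gives $\E Y^2\le9t^2$. By Gaussian integration by parts and H\"older's inequality,
\[
t\norm{z_i-z_j}_2=\E[Y\ip g\omega]\le(\E|Y|)^{1/2}(\E Y^2)^{1/4}\,3^{1/4}.
\]
Hence $\E_g|F_g(i)-F_g(j)|\ge\frac12\E|Y|\ge t\norm{z_i-z_j}_2^2/11$. By~\eqref{eq:zspread}, the expected spread of $F_g$ is at least $t\beta^4/352$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
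If $\Delta>\eta/8$, the distortion is at most $16/\eta$. Otherwise, combine Lemma~\ref{lem:moment} with Lemma~\ref{lem:sample} for the first bound, and with Lemma~\ref{lem:gauss} for the second.

For optimality, take the space from Theorem~\ref{thm:main}(b) with parameters $\lfloor r^{1/k}\rfloor$ and $\eta^{1/k}$. Normalize it as above, and let $\Pi$ be its projector. Then $\Pi^{\otimes k}$ has rank at most $r$. Jensen's inequality, with weights $\norm{x_i}_2^2$, gives
\[
\E_i\norm{\Pi^{\otimes k}y_i}_2^2=\E_i\norm{x_i}_2^2\Big(\frac{\norm{\Pi x_i}_2^2}{\norm{x_i}_2^2}\Big)^k\ge\big(\E_i\norm{\Pi x_i}_2^2\big)^k\ge\eta .
\]
So $\ssr^{(k)}_\eta(X)\le r$, while the distortion is $\Omega_{k,\eta}(r^{1/(2k)})$.
\end{proof}

\begin{remark}
The proof uses $\Delta$ only as a bound on the expected spread of the maps~\eqref{eq:basic}, the $n$ random maps of Lemma~\ref{lem:sample}, and $F_g$. Each can be sampled in polynomial time, the last by convex optimization. Since a spread never exceeds $2$, repeated sampling finds a map that meets the bound up to a constant. In the application below $r\le n$, so one needs only $k\le\lceil\log n\rceil$ and can try all these values. The rounding does not need to know $r$.
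\end{remark}

\subsection{Application to Sparsest Cut}

Eigenvalues enter through the following form of an observation of Guruswami and Sinop~\cite{GS}.

\begin{lemma}\label{lem:spectral}
Let $L,L'$ be positive semidefinite and $\lambda>0$, and suppose that $L-\lambda L'$ has at most $r$ negative eigenvalues. If a matrix $Z$ satisfies $\tr(ZLZ^T)\le(1-\eps)\lambda\tr(ZL'Z^T)$, then some orthogonal projector $\Pi$ of rank at most $r$ has $\tr(\Pi ZL'Z^T)\ge\eps\tr(ZL'Z^T)$.
\end{lemma}
\begin{proof}
The matrix $Z(L-\lambda L')Z^T$ also has at most $r$ negative eigenvalues. Let $\Pi$ project onto the span of their eigenvectors. Then $\lambda\tr((I-\Pi)ZL'Z^T)\le\tr((I-\Pi)ZLZ^T)\le\tr(ZLZ^T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Let the columns of $Z$ form an optimal SDP solution $X$. Lemma~\ref{lem:spectral}, with $L=L_c$, $L'=L_D$ and $\lambda=\sdp/(1-\eps)$, gives $\ssr_\eps(X,D)\le r$. Apply Theorem~\ref{thm:main}(a).
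\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Center an optimal solution, and let $Z$ have the columns $y_i$ of Definition~\ref{def:order}. Let $t$ be the cosine of the angle between $x_i$ and $x_j$, chosen arbitrarily if one of them is zero. Since $1-t^k\le k(1-t)$ on $[-1,1]$,
\[
\norm{y_i-y_j}_2^2=(\norm{x_i}_2-\norm{x_j}_2)^2+2\norm{x_i}_2\norm{x_j}_2(1-t^k)\le k\,d(i,j).
\]
Also $\sum_{i<j}d(i,j)=n\sum_i\norm{x_i}_2^2=n\tr(ZZ^T)$. Under the hypothesis of (a), we get
\[
\tr(ZL_cZ^T)\le kn\,\sdp\tr(ZZ^T)\le(1-\eps)\lambda_r(G)\tr(ZZ^T).
\]
Lemma~\ref{lem:spectral}, with $L=L_c$, $L'=I$ and $\lambda=\lambda_r(G)$, gives $\ssr_\eps^{(k)}(X)\le r$. The first bound of Theorem~\ref{thm:order} proves (a). The second bound, with $k=\lceil\log r\rceil$ and $\eps=1/2$, proves (b).
\end{proof}

The comparison with $\sdp$ can be removed from the hypothesis altogether. The proof is in Appendix~\ref{app:regular}.

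\begin{corollary}\label{cor:regular}
Let $G$ be regular, scaled to have degree $1$, with $\lambda_r=\lambda_r(G)>0$. Uniform Sparsest Cut on $G$ can be approximated in randomized polynomial time within $O(k\,r^{1/(2k)}+\sqrt{k/\lambda_r})$ for every integer $k\ge1$, and also within $O(\sqrt{(\log r)/\lambda_r})$.
\end{corollary}

\appendix
\section{Appendix}
\subsection{Proof of Corollary~\ref{cor:regular}}\label{app:regular}

As in~\cite{DHV,RV}, we return the better of the rounded SDP cut and the spectral cut. Put $\phi=n\,\sdp$. Applying the Rayleigh bound to each coordinate of the centered SDP solution gives $\lambda_2(G)\le\phi$.

If $\phi\le\lambda_r/(2k)$, then Corollary~\ref{cor:uniform}(a) with $\eps=1/2$ gives the factor $O(k\,r^{1/(2k)})$. Otherwise, Cheeger's inequality~\cite{SJ} supplies a set $S$ with $0<|S|\le n/2$ and cut cost at most $\sqrt{2\lambda_2(G)}\,|S|$. Its sparsity is at most
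\[
2\sqrt{2\phi}/n\le4\sqrt{k/\lambda_r}\;\sdp .
\]
This proves the first bound. For the second, take $k=\lceil\log r\rceil$, use Corollary~\ref{cor:uniform}(b) in the first case, and recall that $\lambda_r\le2$.\qed

\end{document}
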